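\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ach}{\mathrm{Ach}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cls}[1]{\textup{\textsf{#1}}}

\title{The Price of Uncertainty in the Compositional\\ Verification of Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of verifying multi-objective queries and assume-guarantee (AG) triples on parallel compositions of probabilistic automata with unknown parameters.

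The answer depends on the \emph{width} of an instance, which is the product of the sizes of the largest strongly connected parts of its components and monitors. Verification needs space polynomial in the input and the width, for any number of parameters and objectives. In particular, multi-objective reachability in Markov decision processes with non-absorbing targets is \cls{PSPACE}-complete. This closes a gap between \cls{PSPACE} and \cls{EXPTIME} that dates from 2015. Without nondeterminism no bound on the width is needed. As a result, LTL model checking of interval and parametric Markov chains is \cls{PSPACE}-complete, which closes a gap from 2013.

With nondeterminism and unbounded width, one parameter raises the complexity from \cls{EXPTIME} to \cls{coNEXP}-complete, and for LTL from \cls{2EXPTIME} to \cls{co2NEXP}-complete. Hence no sound and complete calculus for parametric networks has proofs that can be checked in exponential time, unless $\cls{NEXP}=\cls{coNEXP}$. For piecewise polynomial inductive certificates we prove an unconditional doubly exponential lower bound.
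\end{abstract}

\section{Introduction}

\paragraph{Networks of probabilistic automata.}
A probabilistic automaton (PA) \cite{Seg95} is a Markov decision process (MDP) whose actions carry labels. PAs run in parallel by synchronising on shared labels. A network of small PAs can have exponentially many global states, and model checkers normally construct all of them.

\paragraph{Assume-guarantee reasoning.}
The AG rules of Kwiatkowska et al.\ \cite{KNPQ13} replace a question about a network by questions about its parts. A premise is an \emph{AG triple}: every strategy that satisfies the assumptions also satisfies the guarantee. It is checked by multi-objective model checking \cite{EKVY08}, which forms a product with one monitor per objective. Thus a second exponential blow-up appears, in the number of objectives.

\begin{exa}[Many assumptions]\label{ex:faults}
A controller $\M$ can observe $k$ kinds of fault. The assumption says, for each $i$, that fault $i$ is ever observed with probability at most $\varepsilon_i$. The guarantee bounds the probability of a crash. Each objective has a two-state monitor, so the standard algorithm solves a linear program over $2^{k+1}|\M|$ states.
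\end{exa}

\paragraph{Parameters and intervals.}
Mertens, Quatmann and Katoen \cite{MQK26} extend the AG rules to \emph{parametric} PAs (pPAs), whose probabilities are polynomials in unknown parameters, and to \emph{robust} PAs, where nature picks distributions from given sets. They leave algorithms for the premises to future work.

\paragraph{Motivation.}
How hard are these premises, and does uncertainty make a network harder to verify? Basic cases have remained unresolved. Multi-objective reachability is \cls{PSPACE}-hard and in \cls{EXPTIME} \cite{RRS17}, even without parameters. The same gap is posed as an open problem for relational reachability in \cite{GWAB26}. For LTL on interval Markov chains, \cite{BLW13} gives \cls{PSPACE}-hardness and membership in \cls{EXPSPACE}.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Instances & PAs & pPAs\\
\midrule
Fixed number of components and monitors & in \cls{P} & $\boldsymbol{\forall\R}$ (Thm.~\ref{thm:etr})\\
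Polynomial width & \textbf{PSPACE} (Cor.~\ref{cor:multi}) & \textbf{PSPACE} (Thm.~\ref{thm:width})\\
No nondeterminism, LTL objectives & \cls{PSPACE} & \textbf{PSPACE} (Thm.~\ref{thm:chains})\\
Arbitrary networks and monitors & \cls{EXPTIME} & \textbf{coNEXP} (Thm.~\ref{thm:nexp})\\
Arbitrary networks, LTL objectives & \cls{2EXPTIME} & \textbf{co2NEXP} (Thm.~\ref{thm:ltl})\\
\bottomrule
\end{tabular}
\caption{Complexity of AG triples. All entries except ``in \cls{P}'' are completeness results. Bold entries are proved here; for the others see \cite{EKVY08,CY95,Lit97}.}\label{tab:main}
\end{table}

\paragraph{Contributions.}
Table~\ref{tab:main} gives the classification.
\begin{itemize}
\item Multi-objective queries are decidable in space polynomial in the input and the width. This covers parameters, polytopic uncertainty, fairness, and polynomial relations between objectives. Triples as in Example~\ref{ex:faults} therefore need only polynomial space.
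\item LTL queries on networks without nondeterminism are decidable in polynomial space. Together with the previous item, this closes the three gaps above.
\item In general, verification is \cls{coNEXP}-complete, already for one parameter and one safety objective. LTL model checking of a single pPA is \cls{co2NEXP}-complete.
\item These lower bounds limit every complete proof system for parametric networks, compositional or not.
\end{itemize}
The upper bounds rest on one idea. The achievable set of a network lies in a space of polynomial dimension. At polynomial width, its support function is computed by a real circuit of polynomial \emph{depth}. Real quantifiers in front of such a circuit can be decided in polynomial space. The lower bounds use a network that computes a parabola to doubly exponential precision and exposes the digits of the parameter on the way.

\paragraph{Overview.}
Section~\ref{sec:prelim} defines queries and width. Section~\ref{sec:circuits} treats real circuits. Sections~\ref{sec:width} and~\ref{sec:chains} prove the \cls{PSPACE} bounds, and Section~\ref{sec:hard} treats the remaining rows of the table. Section~\ref{sec:proofs} derives the consequences for proof systems. Related work and conclusions follow. Two proofs are deferred to Appendix~\ref{app}.

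\section{Preliminaries}\label{sec:prelim}

Polynomials in the input have rational coefficients and are written as sums of monomials with unary exponents. The class $\exists\R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. The class of their complements is $\forall\R$.

\subsection{Networks of parametric probabilistic automata}

\begin{defi}
A \emph{pPA} over a finite set $V$ of parameters has a finite set of states, an initial state and an alphabet of labels. Each state has a finite set of actions. Each action has a label and assigns a polynomial over $V$ to every successor state.

A \emph{network} is a list $\M_1\parallel\dots\parallel\M_n$ of pPAs over $V$. A global action consists of a label and one enabled action with that label in every component whose alphabet contains it. These components move independently, and the others stay where they are. A global state without an action receives a self-loop with a fresh label.
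\end{defi}

A valuation $v\in\R^V$ is \emph{well-defined} if it turns all actions into distributions. It need not preserve the graph. A \emph{strategy} maps each finite history to a distribution over the enabled global actions. An \emph{end component} at $v$ is a nonempty set of state-action pairs that is closed under successors of positive probability and induces a strongly connected graph.

\begin{rem}[Robust components]\label{rem:robust}
We also allow an action to specify a polytope of distributions by rational linear inequalities, for instance by intervals. It then stands for one action per vertex. This is the semantics of memory-full nature under convex composition in \cite[Section 7.3]{MQK26}. There may be exponentially many vertices, but each has a name of polynomial length, namely its set of tight inequalities. A nature that fixes a component's probabilities once and for all is modelled by one parameter per uncertain transition.
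\end{rem}

\subsection{Objectives and queries}

A \emph{monitor} is a complete deterministic automaton over the labels. Its acceptance condition is a Boolean combination of statements ``transition $t$ is taken infinitely often''. An \emph{objective} is a monitor or a reward function, which assigns a polynomial to each label. Its value under $v$ and a strategy $\sigma$ is the acceptance probability or the expected total reward, respectively. Where stated, we also admit LTL formulas over the labels as objectives. For $k$ objectives let $x(v,\sigma)\in\R^k$ be the vector of values, and put
\[
\Ach(v)=\{x(v,\sigma)\mid \sigma\text{ a strategy}\}.
\]

\begin{defi}
A \emph{query} $\I$ consists of a network, $k$ objectives, a region $R\subseteq\R^V$ and a condition $\psi(v,x)$. Both $R$ and $\psi$ are Boolean combinations of polynomial inequalities. The query \emph{holds} if $\psi(v,x)$ is true for all $v\in R$ and $x\in\Ach(v)$.
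\end{defi}

Throughout, we assume that every $v\in R$ is well-defined and that, at $v$, all actions inside end components have reward zero. The second assumption keeps expected rewards finite.

\begin{exa}[AG triples]
A triple with assumptions $A$ and guarantees $G$ is the query with $\psi=(A(x)\to G(x))$. To quantify over partial strategies, add a two-state component that can move to a state in which it blocks all original labels. To quantify over fair strategies, add a one-state monitor for the fairness condition and assume that it accepts with probability $1$. Alphabet extension only adds self-loops.
\end{exa}

\begin{defi}[Width]
For each component and each monitor, take the largest size of a strongly connected component (SCC) of its transition graph. The \emph{width} $w(\I)$ is the product of these numbers.
\end{defi}

An automaton is \emph{ordered} if its only cycles are self-loops. It then contributes the factor $1$. Examples are monitors for reachability and invariance, B\"uchi conditions on labels, and bounded counters that never reset. In Example~\ref{ex:faults} the width is at most $|\M|$. The additions in the last example do not change the width.

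\section{Real Quantifiers over Shallow Circuits}\label{sec:circuits}

A \emph{circuit} has real inputs, the constants $0$ and $1$, binary gates $+,-,\times,\div$ with $x/0=0$, and unary test gates that output $1$ on positive arguments and $0$ otherwise. Fix a size bound $b$ for the instance. In this section, ``poly'' means $b^{O(1)}$.

\begin{defi}
A family of circuits is \emph{shallow} if the number of inputs, the depth and the length of gate names are poly, and the type and predecessors of a gate can be computed in poly space.
\end{defi}

Shallow circuits can form sums, products, maxima and Boolean combinations of $2^{\mathrm{poly}}$ values, using balanced trees. They can select values according to tests. For matrices of order $2^{\mathrm{poly}}$ they can compute transitive closures, by repeated squaring, and determinants \cite{Ber84}. Hence they can solve nonsingular linear systems of that order.

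We use the following results of Renegar \cite[Theorem 1.1 and Proposition 4.1]{Ren92}. His parallel time bounds give the stated space bounds by \cite{Bor77}; see also \cite{KP09}.

\begin{fact}\label{fact:ren}
Consider $s\ge2$ integer polynomials in $N$ variables, of degree at most $\Delta$ and with coefficients of at most $L$ bits.
\begin{enumerate}
\item They realise $(s\Delta)^{O(N)}$ sign vectors on $\R^N$. These can be listed in work space $(N+\log(s\Delta L))^{O(1)}$.
\item Consider a prenex sentence with a fixed number of quantifier blocks, whose matrix is a disjunctive normal form of size $Z$ in sign conditions on these polynomials. It can be decided in work space $(N+\log(s\Delta LZ))^{O(1)}$.
\item An existential sentence whose matrix is a Boolean formula of size $Z$ in such sign conditions can be decided in time $(LZ)^{O(1)}(s\Delta)^{O(N)}$.
\end{enumerate}
\end{fact}

The next proof follows the level-by-level enumeration of Koiran and Perifel \cite{KP09}.

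\begin{lem}\label{lem:quant}
Let a shallow family of circuits, each ending in a test gate, define predicates $F(y,z)$. Then $\forall y\,\exists z\;F(y,z)$ can be decided in poly space.
\end{lem}

\begin{proof}
The level of a gate is the length of a longest path to it. We build a tree. A node at depth $j$ stores a pair $(A,B)$ of integer polynomials for every gate of level at most $j$. The root stores the inputs and constants, with $B=1$.

A node has one child for each realisable sign vector of the polynomials that it stores. The child keeps these pairs and adds pairs for the next level. Arithmetic gates follow the rules for fractions, except that a division receives $(0,1)$ if the sign vector says that its divisor is zero. A test gate receives $(1,1)$ or $(0,1)$, as dictated by the signs of its argument's pair.

Every real input selects one branch of the tree. By induction along that branch, each stored $B$ is nonzero at the input and $A/B$ is the value of the gate.

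From one level to the next, degrees at most double. The logarithm of the sum of the absolute values of the coefficients at most doubles and increases by one. So every node stores $2^{\mathrm{poly}}$ polynomials of degree and bit size $2^{\mathrm{poly}}$, in poly many variables. By Fact~\ref{fact:ren}(1) it has $2^{\mathrm{poly}}$ children. This bound concerns the polynomials of one node only, so it does not deteriorate with depth. The tree has poly depth. A node can therefore be named by its sequence of child indices, which has poly length.

Given the name of a node, any bit of its data can be computed in poly space with read access to the data of its parent. This takes Fact~\ref{fact:ren}(1) and integer arithmetic, which needs space polylogarithmic in the size of its operands. We recompute the parent's data on demand. The recursion has poly depth, so the total space is poly.

Finally, $F$ is the disjunction, over the leaves with output $1$, of the conjunction of all sign conditions on the branch. This formula has size $2^{\mathrm{poly}}$, and each of its bits is computable in poly space. Apply Fact~\ref{fact:ren}(2).
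\end{proof}

\section{Networks of Bounded Width}\label{sec:width}

\subsection{The achievable set}

Fix $v\in R$. The \emph{product} is the MDP whose states are the tuples of component and monitor states. Let $q_0$ be its initial state and $P$ its transition function. Let $r(q,\alpha)\in\R^k$ be the reward vector of an action, with zeros in the monitor coordinates. A run that visits exactly the pairs of an end component $C$ infinitely often is accepted by a set of monitors that depends only on $C$. Let $\chi(C)\in\{0,1\}^k$ be the indicator vector of this set.

An \emph{option} at $q$ is an enabled action, or a \emph{commitment} to an end component $C$ containing $q$. A commitment ends the run and pays $\chi(C)$. A \emph{policy} fixes one option in every state. It is \emph{proper} if it commits almost surely from every state. Then $x^\pi(q)$ denotes the expected sum of the reward vectors and the final payment.

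The following is a form of the standard weighted-sum description of multi-objective MDPs \cite{EKVY08,FKP12}. Its proof is in Appendix~\ref{app:ach}.

\begin{lem}\label{lem:ach}
For every $\lambda\in\R^k$ there is a proper policy $\pi$ such that $u=\lambda\cdot x^\pi$ satisfies
\begin{equation}\label{eq:bell}
u(q)\ge\lambda\cdot r(q,\alpha)+\sum_{q'}P(q,\alpha,q')\,u(q')
\qquad\text{and}\qquad
u(q)\ge\lambda\cdot\chi(C)
\end{equation}
for all actions $\alpha$ at $q$ and all end components $C$ containing $q$. The set $\Ach(v)$ is the convex hull of the vectors $x^{\pi'}(q_0)$ of the proper policies $\pi'$. Its support function
\[
h(v,\lambda)=\max_{x\in\Ach(v)}\lambda\cdot x
\]
equals $u(q_0)$.
\end{lem}

\subsection{A shallow circuit for the support function}

\begin{lem}\label{lem:circuit}
With $b=|\I|+w(\I)$, there is a shallow family of circuits that computes $h(v,\lambda)$ for all $v\in R$ and $\lambda\in\R^k$.
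\end{lem}

\begin{proof}
A \emph{cluster} is a Cartesian product of SCCs, one from each component and monitor. It has at most $w=w(\I)$ states. Number the SCCs of each automaton in topological order, and let the \emph{rank} of a cluster be the sum of the numbers of its factors. Ranks are at most $|\I|$. A transition of positive probability stays in its cluster or increases the rank. In particular, every end component lies in one cluster.

Commitments can be given short names. Let $T$ be the total number of monitor transitions. In an end component $C$, keep one pair for each edge between two states of $C$, and one pair for each monitor transition that $C$ uses. The result is an end component with the same states and the same $\chi$. It has at most $w^2+T$ pairs. So it suffices to commit to sets of this size.

A \emph{local policy} for a cluster $Z$ assigns to every state of $Z$ an enabled action or such a small set of pairs containing that state. Global actions have names of polynomial length, also for robust components. Thus local policies have names of length $b^{O(1)}$. Let $P_\pi$ be the matrix of moves inside $Z$ under a local policy $\pi$, with zero rows at commitments. Call $\pi$ \emph{valid} at $v$ if its chosen sets are end components at $v$ and $\det(\mathrm{Id}-P_\pi)\ne0$. The last condition says that $\pi$ almost surely commits or leaves $Z$.

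Let $u$ be as in Lemma~\ref{lem:ach}. For valid $\pi$ let $u_\pi$ be the solution of
\[
u_\pi=P_\pi u_\pi+c_\pi .
\]
Here $c_\pi(q)=\lambda\cdot\chi(C)$ if $\pi$ commits to $C$ at $q$. If $\pi$ plays $\alpha$ at $q$, then
\[
c_\pi(q)=\lambda\cdot r(q,\alpha)+\sum_{q'\notin Z}P(q,\alpha,q')\,u(q').
\]
By \eqref{eq:bell} we have $u\ge P_\pi u+c_\pi$ on $Z$. Since $P_\pi^j\to0$, this gives $u\ge u_\pi$. Equality holds for the restriction of the policy in Lemma~\ref{lem:ach}. Hence
\[
u(q)=\max\{u_\pi(q)\mid\pi\text{ valid at }v\}\qquad(q\in Z),
\]
and the right-hand side uses $u$ only at higher ranks.

The circuit treats the ranks in decreasing order. For one rank it treats all clusters and all local policies in parallel. It evaluates the transition probabilities, tests validity by sign tests, a transitive closure and a determinant, forms $c_\pi$, solves the linear system, and takes the maximum. Each of these operations has depth $b^{O(1)}$, and there are at most $|\I|$ ranks. The wiring depends only on the names and is computable in space $b^{O(1)}$.
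\end{proof}

\begin{thm}[Bounded width]\label{thm:width}
Whether a query $\I$ holds can be decided in space polynomial in $|\I|+w(\I)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ach}, $\Ach(v)$ is a polytope. So $x\notin\Ach(v)$ if and only if $\lambda\cdot x>h(v,\lambda)$ for some $\lambda$. The query holds if and only if
\begin{equation}\label{eq:sentence}
\forall (v,x)\;\exists\lambda:\quad v\notin R\ \lor\ \lambda\cdot x>h(v,\lambda)\ \lor\ \psi(v,x).
\end{equation}
This sentence has $|V|+2k$ real variables. Its matrix is computed by a shallow circuit, by Lemma~\ref{lem:circuit}. Apply Lemma~\ref{lem:quant}.
\end{proof}

\begin{cor}\label{cor:multi}
The following problems are \cls{PSPACE}-complete.
\begin{enumerate}
\item \emph{Multi-objective reachability.} Given an MDP, arbitrary sets of states $T_1,\dots,T_k$ and rationals $\theta_i$, is there a strategy with $\Pr(\Diamond T_i)\ge\theta_i$ for all $i$?
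\item \emph{Relational reachability} \cite{GWAB26}. Given an MDP, are there strategies such that a given linear combination of reachability probabilities, each with a specified strategy, initial state and target, satisfies a given bound?
\item \emph{AG triples} for parametric or polytopic robust networks in which all but a fixed number $c\ge1$ of the components and monitors are ordered.
\end{enumerate}
\end{cor}

\begin{proof}
Problem (1) is \cls{PSPACE}-hard already when all $\theta_i=1$ \cite{RRS17}. This case is an instance of (2), by summing the probabilities. Its complement is an instance of (3) with guarantee \emph{false}.

For membership in (1), label each action by its source state. Then $\Diamond T_i$ has an ordered monitor, and the width is at most the number of states. In (3) the width is at most $|\I|^c$. In (2), a strategy may behave independently for different initial states. So we use one vector $x$ and one vector $\lambda$ for each pair of a strategy variable and an initial state. The resulting sentence still has the form \eqref{eq:sentence}.
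\end{proof}

\section{Networks without Nondeterminism}\label{sec:chains}

Call a network \emph{purely probabilistic} if every reachable global state has exactly one action. No maximum over policies is needed in this case, so the width plays no role.

\begin{thm}\label{thm:chains}
Queries with LTL objectives on purely probabilistic networks of pPAs are \cls{PSPACE}-complete.
\end{thm}

\begin{proof}
Hardness holds for a single Markov chain without parameters \cite{Var85,CY95}. For membership it suffices, by Lemma~\ref{lem:quant}, to compute the probability of a formula from $v$ by a shallow circuit with $b=|\I|$. We use the transformation of Courcoubetis and Yannakakis \cite{CY95}.

We maintain a Markov chain with matrix $P$ and initial distribution $\iota$, starting with the network. Its states determine the truth values of the subformulas treated so far. Let $\xi$ be a next or until subformula whose arguments have been treated. Let $g_s(1)$ be the probability of $\xi$ from $s$, and let $g_s(0)=1-g_s(1)$.

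For a next formula, $g_s(1)$ is a sum of entries of $P$. For an until formula, a transitive closure over the positive entries of $P$ finds the states where the probability is zero. The other probabilities solve a nonsingular linear system. A shallow circuit computes all of this.

The truth value $\beta_t$ of $\xi$ at time $t$ is a fixed function $\phi(s_t,s_{t+1},\beta_{t+1})$. Define a chain on pairs $(s,\beta)$ by $\iota'(s,\beta)=\iota(s)g_s(\beta)$ and
\[
P'\big((s,\beta),(s',\beta')\big)=
\begin{cases}
P(s,s')\,g_{s'}(\beta')/g_s(\beta)&\text{if }\beta=\phi(s,s',\beta'),\\
0&\text{otherwise.}
\end{cases}
\]
Pairs with $g_s(\beta)=0$ are unreachable and receive a self-loop. The products telescope: a consistent path of length $t$ has probability
\[
\iota(s_0)\prod_{i<t}P(s_i,s_{i+1})\cdot g_{s_t}(\beta_t).
\]
This is the law of the old chain annotated with the truth values of $\xi$.

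Each stage doubles the number of states and has polynomial depth. There are at most $|\I|$ stages. After the last one, the probability of the formula is a sum of entries of $\iota$.
\end{proof}

\begin{cor}
LTL model checking of interval Markov chains, with probabilities fixed once and for all, is \cls{PSPACE}-complete. For a purely probabilistic network, monotonicity of an LTL probability in a parameter on a region is decidable in polynomial space.
\end{cor}

\begin{proof}
The first claim follows from Remark~\ref{rem:robust}. Monotonicity is a universal sentence over two valuations, whose matrix uses two copies of the circuit.
\end{proof}

\section{Where Parameters Raise the Complexity}\label{sec:hard}

\subsection{Reading the digits of a parameter}

A \emph{coin machine} is a Turing machine that can make nondeterministic choices, flip a fair coin, and flip a coin of unknown bias $p$. It always halts, with outcome \emph{bad} or \emph{ok}. Let $\val(p)$ be the largest probability of \emph{bad} over all ways of resolving the choices.

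We define procedures $A_i$ and $B_i$. They use only tail calls, so they need only $O(\log (i+2))$ bits of memory.
\begin{itemize}
\item $A_0$ is bad with probability $p$, and $B_0$ is bad with probability $1-p$.
\item With probability $\frac12$, $A_{i+1}$ makes a nondeterministic choice between $A_i$ and $B_i$. Otherwise it is ok.
\item With probability $\frac12$, $B_{i+1}$ makes a fair random choice between $A_i$ and $B_i$. Otherwise it is bad with probability $2^{-3i-2}$.
\end{itemize}
Let $a_i$ and $b_i$ be $2^i$ times the values of $A_i$ and $B_i$. Put
\[
f=1-p(1-p),\qquad z_0=2p-1,\qquad z_{i+1}=2|z_i|-1 .
\]
The numbers $z_i\in[-1,1]$ form an orbit of the tent map.

\begin{lem}\label{lem:parabola}
$a_i=f-4^{-i-1}(1-z_i)^2$ and $b_i=f-4^{-i-1}(1+z_i)^2$.
\end{lem}

\begin{proof}
For $i=0$, use $f=(3+z_0^2)/4$. The definitions give $a_{i+1}=\max(a_i,b_i)$ and $b_{i+1}=(a_i+b_i)/2+4^{-i-1}$. By induction,
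\[
a_{i+1}=f-4^{-i-1}(1-|z_i|)^2,\qquad b_{i+1}=f-4^{-i-1}z_i^2 .
\]
Now substitute $1-z_{i+1}=2(1-|z_i|)$ and $1+z_{i+1}=2|z_i|$.
\end{proof}

\begin{exa}
We have $a_1=\max(p,1-p)$ and $b_1=3/4$. The first touches the parabola $f$ at $p\in\{0,1\}$, and the second touches it at $p=\frac12$. In general the points $p=j2^{-i}$ are touched alternately by $a_i$ and $b_i$.
\end{exa}

\begin{lem}\label{lem:machine}
Let $\Phi$ be a 3-CNF formula with variables $X_0,\dots,X_{n-1}$ and $m=2^\mu$ clauses. Suppose that $n$, $\mu$ and the clause with a given index can be computed in space $s\ge\log(nm)$. Then one can construct a coin machine that uses space $O(s)$, such that $\Phi$ is satisfiable if and only if $\val(p)>\frac12$ for some $p\in(0,1)$.
\end{lem}

\begin{proof}
Put $d=\mu+3$, $J=nd$ and $N=2J$. A probability $2^{-j}$ is realised by counting $j$ fair coin flips. All counters below have $O(s)$ bits.

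\emph{Literals.} Consider a literal of $X_j$, with sign $\epsilon=1$ if it is positive and $\epsilon=-1$ if it is negative. Put $i=jd$. Its procedure takes a first branch with probability $4^{i-J}$, and otherwise calls $A_N$. In the first branch it is ok with probability $1-2^{i-N}$. Otherwise it calls $A_i$ if $\epsilon=1$, and $B_i$ if $\epsilon=-1$. By Lemma~\ref{lem:parabola}, the value of the literal is
\begin{equation}\label{eq:literal}
2^{-N}\Big(f-4^{-J-1}(1-\epsilon z_{jd})^2-e\Big)\qquad\text{for some }0\le e\le4^{-N}.
\end{equation}

\emph{The main procedure.} With probability $\frac12$, pick a uniformly random clause, choose one of its literals nondeterministically, and call it. Otherwise be bad with probability $2^{-N}p(1-p)$. Since $f+p(1-p)=1$, the value is $2^{-N-1}(1-D(p))$. Here $D(p)$ is the average, over all clauses, of the least value of $4^{-J-1}(1-\epsilon z_{jd})^2+e$ among the literals of the clause.

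Suppose that $\Phi$ is unsatisfiable. For any $p$, set $X_j$ to true if $z_{jd}>0$. Some clause is false, and all its literals have $\epsilon z_{jd}\le0$. Hence $D(p)\ge4^{-J}/(4m)$.

Suppose that $\Phi$ has a satisfying assignment, written as signs $\epsilon_j$. The $d$-fold tent map sends each of $2^d$ consecutive intervals of length $2^{1-d}$ onto $[-1,1]$. Choosing preimages for $j=n-1,\dots,0$, we find $p\in[0,1]$ with $|z_{jd}-\epsilon_j|\le2^{1-d}$ for all $j$. Then
\[
D(p)\le4^{-J-d}+4^{-N}\le2\cdot4^{-J-d}<4^{-J}/(8m).
\]
As $D$ is continuous, the strict bound also holds at some $p\in(0,1)$.

\emph{The threshold.} Let $\vartheta=2^{-N-1}\big(1-4^{-J}/(8m)\big)$. This probability can be realised by two counting loops. With probability $\frac12$ the machine runs the main procedure. Otherwise it is bad with probability $1-\vartheta$. So $\val(p)>\frac12$ exactly if $D(p)<4^{-J}/(8m)$.
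\end{proof}

\subsection{Arbitrary networks}

\begin{lem}\label{lem:guess}
Let $Z\ge|\I|$ bound the size of the explicit product of the network and its monitors. Failure of $\I$ can be verified in nondeterministic time $Z^{\mathrm{poly}(|V|+k)}$.
\end{lem}

\begin{proof}
Suppose that $\psi(v,x)$ is false for some $v\in R$ and $x\in\Ach(v)$. By Lemma~\ref{lem:ach} and Carath\'eodory's theorem, $x$ is a convex combination of the vectors of $k+1$ proper policies. Guess these policies, and guess which transition probabilities vanish at $v$. Check on the resulting graph that the commitments are end components and that the policies are proper.

By Cramer's rule, each coordinate of each policy's vector is a quotient of polynomials in $v$ of degree $Z^{O(1)}$. These can be computed by interpolation in time $Z^{O(|V|+1)}$. Introduce variables for $v$, the $k+1$ vectors, their weights and $x$. There are $O(|V|+k^2)$ of them. An existential sentence states that $v\in R$, that the guessed probabilities are exactly the vanishing ones, that the vectors and $x$ have the stated values, and that $\psi(v,x)$ is false. Decide it by Fact~\ref{fact:ren}(3).
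\end{proof}

\begin{thm}[Unbounded width]\label{thm:nexp}
Queries on networks of pPAs are \cls{coNEXP}-complete. Hardness holds with one parameter, which occurs in one component, the region $(0,1)$, and the single objective that the label \emph{bad} is avoided with probability at least $\frac12$.
\end{thm}

\begin{proof}
Membership is Lemma~\ref{lem:guess} with $Z=2^{\mathrm{poly}(|\I|)}$.

For hardness, fix a language in \cls{NEXP} and an input. The Cook--Levin construction gives a 3-CNF formula of exponential size that is satisfiable exactly if the input is in the language. Its clauses can be computed from their indices in polynomial space. Repeating clauses makes their number a power of two. Lemma~\ref{lem:machine} yields a coin machine with a tape of polynomial length.

We turn the machine into a network. There is one component per tape cell, which stores its symbol. A control component stores the machine state and the head position. For each possible move, the control has an action labelled (position, symbol read, symbol written), and it performs the coin flip of that move. The cell at that position has a deterministic action with the same label. On the outcome \emph{bad}, the control emits the label \emph{bad}.

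The network has polynomial size, and its largest probability of emitting \emph{bad} is $\val(p)$. So the query fails exactly if the input is in the language.
\end{proof}

\subsection{LTL objectives}

\begin{thm}\label{thm:ltl}
Queries with LTL objectives on networks of pPAs are \cls{co2NEXP}-complete. Hardness holds for one pPA, one parameter, one formula and the threshold $\frac12$.
\end{thm}

\begin{proof}[Proof sketch]
For membership, translate each formula into a deterministic Rabin automaton of doubly exponential size \cite{Saf88} and apply Lemma~\ref{lem:guess}. For hardness, apply Lemma~\ref{lem:machine} with exponential space. The strategy writes the configurations of the machine, and the pPA supplies the coin flips. Random spot checks by the formula make every false symbol unprofitable. The full proof is in Appendix~\ref{app:ltl}.
\end{proof}

\subsection{A fixed number of components and monitors}

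The results of \cite{JKPW21} give $\exists\R$-hardness of finding a valuation with $\Pr(\mathit{bad})\ge\frac12$ in a parametric Markov chain. A safety objective fails when $\Pr(\mathit{bad})>\frac12$, and for this strict form they give only \cls{NP}-hardness. The following short argument completes the table. We do not know whether it has been observed elsewhere.

\begin{thm}\label{thm:etr}
Queries with a fixed number of pPAs and monitors are $\forall\R$-complete. Hardness holds for one parametric Markov chain and one safety objective.
\end{thm}

\begin{proof}
The product has polynomial size. To express failure, guess policies as in Lemma~\ref{lem:guess}, and introduce a variable for each coordinate of their values at each state. The resulting existential sentence has polynomial size. This shows membership.

For hardness we use two known facts \cite{SS17,JPT13}. It is $\exists\R$-hard to decide whether an integer polynomial $g$ of degree $4$ has a zero in $[0,1]^n$. If it has none, then $|g|\ge2^{-2^c}$ on $[0,1]^n$, where $c\ge1$ is polynomially bounded and can be computed in polynomial time.

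Let $t_0=1$ and $t_i=t_{i-1}^2/4$, so that $0<t_c\le2^{-2^c}$. Take new variables $y_1,\dots,y_c\in[0,1]$, put $y_0=1$ and $e_i=y_i-y_{i-1}^2/4$, and define
\[
F=y_c^2-3\sum_{i=1}^c e_i^2-2g^2 .
\]
If $g$ has a zero, then $F=t_c^2>0$ at this zero and $y=t$. Now suppose that $g$ has no zero. The map $y\mapsto y^2/4$ has Lipschitz constant $\frac12$ on $[0,1]$, so $|y_c-t_c|\le\sum_i2^{i-c}|e_i|$. By Cauchy--Schwarz, $y_c^2\le2t_c^2+\frac83\sum_ie_i^2$. Hence $F\le2t_c^2-2g^2\le0$. By continuity, $F$ is positive somewhere in the open cube exactly if $g$ has a zero.

Write $F=\sum_jc_jm_j$ with monomials $m_j$, and let $B=\sum_j|c_j|$. The chain picks $j$ with probability $|c_j|/B$. It then flips one coin for each factor of $m_j$, whose bias is that variable. If all coins show heads, it is bad exactly if $c_j>0$. Otherwise it is bad with probability $\frac12$. Thus $\Pr(\mathit{bad})=\frac12+F/(2B)$.
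\end{proof}

\section{Limits of Proof Systems}\label{sec:proofs}

Without parameters, every true safety bound for a network has a proof that can be checked in exponential time: list the optimal value of each global state. In this sense a compositional proof need never be worse than exponential. One parameter changes this.

\begin{cor}
Unless $\cls{NEXP}=\cls{coNEXP}$, there is no sound proof system for safety bounds of one-parameter networks in which every true bound has a proof that can be checked in time $2^{\mathrm{poly}(|\I|)}$.
\end{cor}

\begin{proof}
Guessing and checking a proof would put the problem of Theorem~\ref{thm:nexp} in \cls{NEXP}.
\end{proof}

This applies to any calculus of AG rules, whatever form its assumptions take. A complete rule, such as the simulation rule in \cite[Section 8]{MQK26}, must leave the hard work in its premises.

For a common kind of proof no complexity assumption is needed. An \emph{inductive certificate} for $\Pr(\mathit{bad})\le\frac12$ splits $(0,1)$ into intervals. On each interval it gives a nonnegative polynomial $u_q(p)$ for every product state $q$, such that
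\begin{itemize}
\item $u_q\ge1$ if \emph{bad} has occurred in $q$,
\item $u_q\ge\sum_{q'}P(q,\alpha,q')u_{q'}$ for every action $\alpha$ at $q$, and
\item $u_{q_0}\le\frac12$.
\end{itemize}
Its \emph{size} is the sum, over the intervals, of one plus the largest degree used. Region splitting with constant bounds, as in parameter lifting \cite{QDJJK16}, is the case of degree zero.

\begin{prop}
For every $\ell\ge1$ there is a true safety bound for a one-parameter network of size polynomial in $\ell$ such that every inductive certificate has size at least $2^{2^\ell}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:machine} to the formula with $n=2^\ell$ variables and the two clauses $X_{n-1}$ and $\neg X_{n-1}$. Encode the machine as in Theorem~\ref{thm:nexp}. The formula is unsatisfiable, so the bound is true.

Let $u_+$ and $u_-$ be the entries of a certificate at the calls of the two literals. A certificate dominates the value of every state. Following its inequalities from $q_0$ to these two calls, we obtain
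\[
(u_++u_-)/2\le2^{-N}\big(f-4^{-J}/16\big).
\]
Put $i=(n-1)d$. Where $z_i=1$, equation \eqref{eq:literal} gives $u_+\ge2^{-N}(f-4^{-N})$, which exceeds this bound. Hence $u_+>u_-$ there. Likewise $u_->u_+$ where $z_i=-1$.

The values $z_i=\pm1$ alternate at the points $j2^{-i}$. So $u_+-u_-$ changes sign at least $2^i-2$ times in $(0,1)$. Each change needs a root or a boundary between intervals, and the size is therefore at least $2^i-1$. As $d=4$, this is at least $2^{2^\ell}$.
\end{proof}

\section{Related Work}

\paragraph{Multi-objective model checking.}
Etessami et al.\ \cite{EKVY08} solve multi-objective queries by linear programming on the product. Forejt et al.\ \cite{FKP12} explore the achievable set by weighted sums, which is the view taken in Lemma~\ref{lem:ach}. Randour et al.\ \cite{RRS17} prove the \cls{PSPACE}-hardness that Corollary~\ref{cor:multi} matches. Their algorithm, and that of \cite{GWAB26}, takes exponential time and space.

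\paragraph{Models with uncertainty.}
Junges et al.\ \cite{JKPW21} classify reachability in explicit parametric MDPs. Their \cls{NP} bound for a fixed number of parameters guesses a strategy, as does Lemma~\ref{lem:guess}. Benedikt et al.\ \cite{BLW13} study $\omega$-regular properties of interval Markov chains. The AG rules of \cite{KNPQ13,MQK26} produce the queries studied here, but our proofs do not use them.

\paragraph{Real computation.}
Lemma~\ref{lem:quant} combines the algorithms of Renegar \cite{Ren92} with the enumeration of Koiran and Perifel \cite{KP09}, and we claim no novelty for that technique. The step taken here is to express verification problems as quantified shallow circuits with polynomially many real inputs.

\paragraph{Lower-bound techniques.}
The identity behind Lemma~\ref{lem:parabola} is the classical expansion of a parabola in iterated tent maps, used for neural networks by Yarotsky \cite{Yar17}. Simulating subtraction in an MDP by a common offset is an idea of Balaji et al.\ \cite{BKNPS19}. Making an optimisation problem hard by one quadratic term goes back to Pardalos and Vavasis \cite{PV91}. Checking exponential-space computations by LTL and random choices is due to \cite{CY95}.

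\section{Conclusion}

\paragraph{Summary.}
Parameters do not raise the complexity of verifying networks of polynomial width with many objectives, or of purely probabilistic networks with LTL objectives. Both problems are \cls{PSPACE}-complete. When nondeterminism meets unbounded width, one parameter raises the complexity from deterministic to co-nondeterministic exponential time. It then rules out complete proof systems of exponential cost, unless $\cls{NEXP}=\cls{coNEXP}$.

\paragraph{Future work.}
The polynomial-space algorithms are not practical as stated, because they enumerate local policies and sign vectors. We have not treated rewards inside end components or uncertainty sets that are not polytopes. The lower bounds of Theorems~\ref{thm:nexp} and~\ref{thm:ltl} use very small gaps around the threshold, so they do not exclude cheaper proofs of bounds that hold with a margin.

\appendix
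\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

We use two standard facts about finite MDPs \cite{dA97}. Under every strategy, the pairs visited infinitely often almost surely form an end component. Moreover, the expected number of steps that use pairs outside all end components is finite.

A proper policy exists: commit in every state that lies in an end component, and elsewhere move along a shortest path towards such a state. Choose a proper policy $\pi$ that maximises $\sum_qu(q)$, where $u=\lambda\cdot x^\pi$. Suppose that \eqref{eq:bell} fails for some option at $q$. Let $\pi'$ be obtained by switching to that option at $q$.

We claim that $\pi'$ is proper. Otherwise it has a closed recurrent class without commitments. This class is an end component, so its rewards are zero. It contains $q$, because $\pi$ is proper. On the class we have $u\le P_{\pi'}u$, with strict inequality at $q$. Averaging over the stationary distribution gives a contradiction.

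Since $\pi'$ is proper, iterating its one-step operator from $u$ converges to $\lambda\cdot x^{\pi'}$. The iteration is increasing, and strictly so at $q$. This contradicts the choice of $\pi$, and \eqref{eq:bell} follows.

Now take any strategy $\sigma$. By the first inequality of \eqref{eq:bell}, the sum of $u(q_t)$ and the weighted rewards before time $t$ is a supermartingale. The reward sums converge in $L^1$, by the second standard fact. If $C$ is the end component visited infinitely often, then $u(q_t)\ge\lambda\cdot\chi(C)$ for all large $t$. Fatou's lemma gives
\[
\lambda\cdot x(v,\sigma)\le u(q_0)=\lambda\cdot x^\pi(q_0).
\]
This holds for every $\lambda$. Hence $x(v,\sigma)$ lies in the convex hull of the finitely many vectors of proper policies.

Conversely, a strategy realises a commitment to $C$ by playing the actions of $C$ uniformly at random forever. It then collects no more reward, and almost surely visits exactly the pairs of $C$ infinitely often. An initial random choice among finitely many strategies is equivalent to one strategy, obtained by conditioning on the history. So the whole convex hull is achievable. \qed

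\subsection{Proof of Theorem~\ref{thm:ltl}}\label{app:ltl}

A deterministic Rabin automaton is a monitor. After translating the formulas, the product has size $Z=2^{2^{\mathrm{poly}(|\I|)}}$, while $|V|$ and $k$ are unchanged. Lemma~\ref{lem:guess} gives membership.

For hardness, fix a language in \cls{2NEXP} and an input. The Cook--Levin formula has doubly exponential size, and its clauses can be computed in exponential space. Lemma~\ref{lem:machine} gives a coin machine with $2^\ell$ tape cells, where $\ell$ is polynomial. Using a counter on the tape, we make all its runs take the same number $T$ of steps.

A configuration is a word of $2^\ell$ symbols, including two fixed border symbols. Each step is driven by three bits: a choice, a fair coin and a $p$-coin. The step uses at most one of them. An inner symbol of the next configuration is determined by these bits and three neighbouring symbols of the current one.

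\emph{The pPA.} It emits \emph{blocks}, each consisting of $\ell$ address bits and a symbol, all chosen by the strategy. After each block it stops with the label \emph{win} or the label \emph{lose}, each with probability $\frac38$. With probability $\frac14$ it continues. The strategy then does one of three things:
\begin{itemize}
\item it starts another block;
\item it stops with the label \emph{end};
\item it emits $\#$, followed by a chosen bit, a fair bit, a bit of bias $p$, and a new block.
\end{itemize}
After stopping, the pPA idles forever. It has polynomial size.

\emph{The formula.} The formula $\varphi$ requires both of the following.
\begin{enumerate}
\item Addresses start from $0$, initially and after each $\#$, and increase by one from block to block. The labels $\#$ and \emph{end} occur only after address $2^\ell-1$, and no block directly follows that address. No $\#$ follows a configuration that contains a halting state.
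\item Either the run stops with \emph{end} and the last configuration has outcome \emph{bad}, or it stops with \emph{win} and the symbol of the last block is correct. Correctness refers to the preceding configuration and the last three driving bits. If there is no $\#$, it refers to the initial configuration.
\end{enumerate}
This can be said in polynomial size. Neighbouring blocks are at a fixed distance $O(\ell)$, so next operators can compare them. A block belongs to the preceding configuration if exactly one $\#$ follows it. It has the address of the last block if, for each $i\le\ell$, its $i$-th bit is $1$ exactly when there is eventually a last block whose $i$-th bit is $1$. One formula of the form ``always, for three consecutive blocks whose middle one has these two properties, the last symbol is as prescribed'' then expresses correctness. Border symbols and the initial configuration are checked directly.

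\emph{The value.} Consider a history in which condition (1) has been respected and all symbols are correct. A violation of (1), or stopping before the machine halts, makes $\varphi$ false. If the next symbol is wrong, then $\varphi$ has conditional probability at most $\frac14$. If it is correct, then $\varphi$ has conditional probability at least $\frac38$. So it is optimal to write a genuine run of the machine.

Such a run has $T'=(T+1)2^\ell$ blocks, and the stopping lotteries are independent of the driving bits. The largest probability of $\varphi$ is therefore
\[
\tfrac12\big(1-4^{-T'}\big)+4^{-T'}\val(p).
\]
It exceeds $\frac12$ exactly if $\val(p)>\frac12$. By Lemma~\ref{lem:machine}, the query ``$\Pr(\varphi)\le\frac12$ for all $p\in(0,1)$ and all strategies'' fails exactly if the input is in the language. \qed

\end{document}
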